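\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{axbb}{Budget Balance (\textbf{BB})}
\newtheorem*{axst}{Stability (\textbf{ST})}
\newtheorem*{axm}{Monotonicity (\textbf{M})}
\newtheorem*{axs}{Symmetry (\textbf{S})}
\newtheorem*{axc}{Continuity (\textbf{C})}
\newtheorem*{axcov}{Covariance (\textbf{COV})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ax}[1]{\textbf{#1}}

\begin{document}

\title{Rescaled Shapley Values and Pure Equilibria\\ in Single-Selection Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

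\begin{abstract}
When players may combine resources freely, generalized weighted Shapley values are the only budget-balanced sharing rules that guarantee a pure Nash equilibrium.
The corresponding characterization for players who select a single resource has been open.
We give it for rules that apply to all welfare functions.
With at least three players, the strictly monotone rules that guarantee an equilibrium are exactly those satisfying balanced contributions after an increasing, possibly nonlinear, rescaling of each player's share.
The main difficulty is to recover these scales from equilibrium existence, without assuming linearity or continuity.
We also characterize the symmetric continuous rules and the covariant rules, and we extend the main result to arbitrary classes of action sets, where exactly six families of rules arise.
\end{abstract}

\section{Introduction}

\citet{chen2010} asked how the cost of a resource must be divided among its users if their choices of resources are always to have a pure Nash equilibrium.
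Their answer, like that of \citet{marden2013b} for revenue sharing, is that a budget-balanced rule must be a generalized weighted Shapley value.
\citet{gmw2014} proved the same for every fixed collection of welfare functions, and concluded that a designer cannot avoid potential games.

These results rely on players who use several resources at once.
Often, however, a player makes a single choice: a job picks a machine, a vehicle a target, a worker a firm.
For such \emph{single-selection} games, \citet{marden2013a} gave sufficient conditions for equilibrium existence, and \citet{gnm2014} stated the characterization as an open problem.
The latter found other stable designs for specific applications, but weighted Shapley values again in a broader setting.

Single selection does leave room for different rules.
Suppose that two players who meet at a resource split its welfare so that their \emph{squared} shares change equally, as in Table~\ref{tab:intro}.
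If each player may take either the bundle $\{r,s\}$ or a private resource worth $6$, then player~1 avoids player~2, who follows, and there is no equilibrium.
The cause is that the players add up shares, whereas the rule balances squares.
A player who selects one resource only compares shares.
Squaring preserves these comparisons, and an equilibrium always exists.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
 & Shares when alone & Joint welfare & Shares when together\\
\midrule
Resource $r$ & $(4,0)$ & $8$ & $(5,3)$\\
Resource $s$ & $(3,5)$ & $4$ & $(0,4)$\\
Bundle $\{r,s\}$ & $(7,5)$ & $12$ & $(5,7)$\\
\bottomrule
\end{tabular}
\caption{Both squared shares rise by $9$ at $r$ and fall by $9$ at $s$. On the bundle, player~1 loses from meeting while player~2 gains.}
\label{tab:intro}
\end{table}

We show that rescalings of this kind are the only new possibility.
Among budget-balanced rules that are defined for all welfare functions and are strictly monotone on pairs, those guaranteeing an equilibrium in single-selection games are exactly the \emph{rescaled Shapley values} (Theorem~\ref{thm:main}).
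Hence ordinal potentials are necessary for such rules, although the rules need not be weighted Shapley values.
The result is a counterpart for Nash equilibrium of the theorem of \citet{pycia2012}, in which core stability forces sharing by a generalized Nash bargaining solution.

Sufficiency follows from the potential of \citet{hart1989}.
Necessity is harder, since the rule is not assumed linear or continuous and the scales are unknown.
Two-resource games show that the shares of any two players lie on a curve determined by what they receive apart.
Among three players, budget balance and two such curves determine the shares, and the third curve must agree with them.
For equal gains in money, conditions that close a cycle hold automatically, by the cycle-sum identity of \citet{huettner2026}.
For unknown curves they are a restriction, and we show that it forces the curves to be level sets of differences of scales.

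Section~\ref{sec:prelim} presents the model and the axioms.
Section~\ref{sec:main} constructs the rules and proves the main theorem.
Section~\ref{sec:further} treats scalable rules and gives two characterizations without monotonicity.
Section~\ref{sec:multi} turns to general action sets and determines where the weighted Shapley values take over.

\section{Preliminaries}\label{sec:prelim}

Let $N=\{1,\dots,n\}$ with $n\ge3$.
We write $i$, $ij$, $ijk$ for $\{i\}$, $\{i,j\}$, $\{i,j,k\}$.
A \emph{welfare function} is a map $W\colon2^N\to\R$ with $W(\emptyset)=0$; costs are negative welfare.
A \emph{rule} $\varphi$ assigns a share $\varphi_i(W,S)\in\R$ to every welfare function $W$, coalition $S\subseteq N$, and member $i\in S$.

A \emph{game} consists of a finite set $R$ of resources, a welfare function $W_r$ for each $r\in R$, and a nonempty action set $\cA_i\subseteq2^R$ for each player.
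At the profile $(A_i)_{i\in N}$, the users of $r$ are $S_r=\{i:r\in A_i\}$, and player $i$ receives $\sum_{r\in A_i}\varphi_i(W_r,S_r)$.
The game is \emph{single-selection} if every action is a singleton.
\emph{Equilibrium} always means pure Nash equilibrium.

\subsection{Axioms and the multi-selection benchmark}

\begin{axbb}
$\sum_{i\in S}\varphi_i(W,S)=W(S)$ for all $W$ and $S$.
\end{axbb}

\begin{axst}
Every single-selection game has an equilibrium.
\end{axst}

\begin{axm}
If $i\neq j$ and $W(ij)$ is increased while all other values of $W$ stay fixed, then $\varphi_i(W,ij)$ and $\varphi_j(W,ij)$ both increase strictly.
\end{axm}

Monotonicity concerns only two-player coalitions.
It excludes rules that shield one partner entirely from a change in joint welfare.

A \emph{weighted Shapley value} has weights $\lambda_i>0$ and shares $\lambda_i[P(S)-P(S\setminus i)]$, where $P$ is determined by $P(\emptyset)=0$ and \ax{BB} \citep{hart1989}.
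Given an ordered partition $(N_1,\dots,N_m)$ of $N$, a \emph{layered rule} lets the members of $S\cap N_\ell$ share the welfare function
\[
T\mapsto W(B\cup T)-W(B)\quad(T\subseteq N_\ell),\qquad B=S\cap(N_1\cup\dots\cup N_{\ell-1}),
\]
by a fixed rule for the player set $N_\ell$.
If every class uses a weighted Shapley value, the result is a \emph{generalized weighted Shapley value}.
The following theorem is our benchmark; our proofs do not use it.

\begin{theorem}[\citealp{chen2010,gmw2014}]\label{thm:gmw}
A rule satisfying \ax{BB} guarantees an equilibrium in all games, with arbitrary action sets, if and only if it is a generalized weighted Shapley value.
\end{theorem}

\section{Main Result}\label{sec:main}

\subsection{Construction of the rescaled Shapley values}

A \emph{scale} is a continuous, strictly increasing function $\R\to\R$ that vanishes at $0$.
It need not be onto.
Given scales $u=(u_i)_{i\in N}$ and a welfare function $W$, set $P(\emptyset)=0$ and define $P(S)$, by induction on $|S|$, as the solution of
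\begin{equation}\label{eq:pot}
\sum_{i\in S}u_i^{-1}\bigl(P(S)-P(S\setminus i)\bigr)=W(S).
\end{equation}
The \emph{rescaled Shapley value} is $\Sh^u_i(W,S)=u_i^{-1}\bigl(P(S)-P(S\setminus i)\bigr)$.
Linear scales give the weighted Shapley values.\footnote{The construction is classical in another guise. If $u_i$ is read as player $i$'s utility for money, it is the fair allocation rule of \citet{myerson1980}, or egalitarian solution of \citet{kalai1985}, of the resulting NTU game, with the potential of \citet{hart1989}. On positive games, the logarithm yields the proportional value of \citet{feldman1999} and \citet{ortmann2000}. For the passage from potentials of values to potential games, see \citet{monderer1996} and \citet{ui2000}.}

\begin{lemma}\label{lem:construct}
For any number of players, $\Sh^u$ is well defined, continuous in $W$, and satisfies \ax{BB}, \ax{M}, and \ax{ST}.
It is the only rule satisfying \ax{BB} and, for all $W$, $S$, and distinct $i,j\in S$,
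\begin{equation}\label{eq:bc}
u_i\bigl(\varphi_i(W,S)\bigr)-u_i\bigl(\varphi_i(W,S\setminus j)\bigr)
=u_j\bigl(\varphi_j(W,S)\bigr)-u_j\bigl(\varphi_j(W,S\setminus i)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Definition.}
The $i$th summand in \eqref{eq:pot} is defined when $P(S)$ lies in the open interval $J_i=P(S\setminus i)+u_i(\R)$.
By induction, $P(S\setminus i)+P(S\setminus j)-P(S\setminus ij)\in J_i\cap J_j$.
The intervals meet pairwise, so their intersection is a nonempty open interval.
On it, the sum is continuous and strictly increasing.
The sum tends to $\pm\infty$ at the two ends, because one summand does and the others are monotone.
Thus \eqref{eq:pot} has a unique solution, which is continuous in $W$ and strictly increasing in $W(S)$.
This gives \ax{BB} and \ax{M}.

\emph{Equation \eqref{eq:bc}.}
For $\Sh^u$, both sides equal $P(S)-P(S\setminus i)-P(S\setminus j)+P(S\setminus ij)$.
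Suppose $\varphi$ satisfies \eqref{eq:bc} and agrees with $\Sh^u$ on proper subsets of $S$.
Then all differences $\varphi_i(W,S)-\Sh^u_i(W,S)$ have the same sign, and they vanish by \ax{BB}.

\emph{Stability.}
In any game, let $P_r$ be the solution of \eqref{eq:pot} for $W_r$, and put $\Phi=\sum_rP_r(S_r)$.
Fix $i$ and let $c_r=\Sh^u_i(W_r,S_r\cup i)$, which does not depend on $A_i$.
Then
\begin{equation}\label{eq:phi}
\Phi=\sum_{r\in R}P_r(S_r\setminus i)+\sum_{r\in A_i}u_i(c_r),
\end{equation}
while $i$ receives $\sum_{r\in A_i}c_r$.
Under single selection, a unilateral move therefore raises the mover's payoff exactly when it raises $\Phi$.
That is, $\Phi$ is an ordinal potential, and its maximizers are equilibria.
\end{proof}

\subsection{Rescaled Shapley values are characterized by \ax{BB}, \ax{M}, and \ax{ST}}

\begin{theorem}\label{thm:main}
A rule satisfies \ax{BB}, \ax{M}, and \ax{ST} if and only if it is a rescaled Shapley value.
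The scales are unique up to a common positive factor.
\end{theorem}

The proof of necessity uses only games in which two players choose between two resources and nobody else has a choice.
We first collect what these games reveal.

\subsection{Meetings and triangles}\label{sec:meet}

Throughout this subsection, $\varphi$ satisfies \ax{BB} and \ax{ST}.
Fix distinct players $i,j$.
For points $p=(p_i,p_j)$ and $q=(q_i,q_j)$, let $\sigma(p)=p_i+p_j$, and write $p\prec q$ if $p_i<q_i$ and $p_j>q_j$.
Two points with the same sum are equal or comparable under $\prec$.

A \emph{meeting} in the presence of $T\subseteq N\setminus ij$ is a pair $(p,q)$ such that, for some $W$,
\[
p=\bigl(\varphi_i(W,T\cup i),\,\varphi_j(W,T\cup j)\bigr),\qquad
q=\bigl(\varphi_i(W,T\cup ij),\,\varphi_j(W,T\cup ij)\bigr).
\]
Write $p\to q$ if $(p,q)$ lies in the closure in $\R^4$ of the set of all meetings of $i$ and $j$.

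Let $W^{p,t}(ij)=t$, and $W^{p,t}(S)=\sum_{l\in S\cap ij}p_l$ for all other $S$.
Let $\gamma_p(t)$ be the pair of shares in coalition $ij$ under $W^{p,t}$.
The image $\Gamma_p$ of $\gamma_p$ is the \emph{curve} of $p$.
By \ax{BB}, it has exactly one point with each sum, and $p\to q$ for every $q\in\Gamma_p$.
Call $p$ \emph{regular} if $p\to q$ holds only for $q\in\Gamma_p$.
Subscripts indicate which pair of players is meant.

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item[(a)] Let $p\to q$. If $p'\prec q$, then $\gamma_{p'}(\sigma(p))\preceq p$. If $p'\succ q$, then $\gamma_{p'}(\sigma(p))\succeq p$.
\item[(b)] If $W(ij)=W(i)+W(j)$, then $\varphi_i(W,ij)=W(i)$. In particular, $p\in\Gamma_p$.
\item[(c)] If $b\to q$, $b\to\tilde q$, and $q\prec p\prec\tilde q$, then $b\in\Gamma_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(p,q)$ be a meeting under $W$ in the presence of $T$, and $(p',q')$ a meeting under $W'$ in the presence of $\emptyset$.
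Let $i$ and $j$ choose between a resource $r$ with welfare $W$ and a resource $r'$ with welfare $W'$.
Confine $T$ to $r$ and all remaining players to a third resource.
With $i$ choosing the row, the payoffs are
\[
\begin{array}{c|cc}
 & r & r'\\\hline
r & (q_i,q_j) & (p_i,p'_j)\\
r' & (p'_i,p_j) & (q'_i,q'_j)
\end{array}
\]
If $p'\prec q$ and $p\prec q'$, then $i$ strictly prefers to match $j$, and $j$ strictly prefers to avoid $i$.
This contradicts \ax{ST}, and so does the case with both relations reversed.
Since the inequalities are strict, both cases are excluded whenever $p\to q$.
Taking $q'=\gamma_{p'}(\sigma(p))$ gives (a), and taking the same meeting twice gives (b).
Part (c) follows from the two halves of (a).
\end{proof}

The next lemma ties together the three pairs of a triangle.

\begin{lemma}\label{lem:triangle}
Let $i,j,k$ be distinct, $p=(p_i,p_j)$ regular, $b\in\Gamma_p$, and $c,t\in\R$.
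There is $z=(z_i,z_j,z_k)$ with $z_i+z_j+z_k=t$ such that
\[
p\to(z_i,z_j),\qquad (b_i,c)\to(z_i,z_k),\qquad (b_j,c)\to(z_j,z_k).
\]
\end{lemma}

\begin{proof}
Choose $W$ with stand-alone values $p_i,p_j,c$ for $i,j,k$, and with
\[
W(ij)=\sigma(b),\quad W(ik)=p_i+c,\quad W(jk)=p_j+c,\quad W(ijk)=t.
\]
Coalition $ij$ receives $b$, since $p$ is regular.
Coalitions $ik$ and $jk$ receive their stand-alone values, by Lemma~\ref{lem:test}(b).
Let $z$ be the shares in $ijk$.
The three relations are the meetings of each pair in the presence of the third player.
\end{proof}

\begin{lemma}\label{lem:curves}
Suppose $\varphi$ also satisfies \ax{M}.
\begin{enumerate}
\item[(a)] For each pair of players, $\to$ is an equivalence relation whose classes are the curves. Each curve is continuous and strictly increasing in both coordinates.
\item[(b)] For distinct $i,j,k$, if $(a_i,a_k)\to(x_i,x_k)$ and $(a_j,a_k)\to(x_j,x_k)$, then $(a_i,a_j)\to(x_i,x_j)$.
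\end{enumerate}
\end{lemma}

\begin{proof}
Both coordinates of $\gamma_p(t)$ increase strictly by \ax{M}.
They sum to $t$, so they are continuous.

\emph{Irregular points are rare.}
If $b$ is irregular, there are $q\prec\tilde q$ with $b\to q$ and $b\to\tilde q$.
By Lemma~\ref{lem:test}(c), $b\in\Gamma_p$ for every $p$ in the open rectangle $O_b=\{p:q\prec p\prec\tilde q\}$.
A curve meets a horizontal or vertical line at most once.
Hence distinct irregular points on such a line have disjoint rectangles, and the line contains only countably many of them.

\emph{Closing a triangle.}
Let $p$ be regular, $b\in\Gamma_p$, and let $(b_i,c)$ and $(b_j,c)$ be regular. We claim that
\begin{equation}\label{eq:close}
(b_i,c)\to(x_i,x_k)\ \text{ and }\ (b_j,c)\to(x_j,x_k)\quad\Longrightarrow\quad(x_i,x_j)\in\Gamma_p.
\end{equation}
Take $z$ from Lemma~\ref{lem:triangle} with $t=x_i+x_j+x_k$.
The points $(x_i,x_k)$ and $(z_i,z_k)$ lie on one strictly increasing curve, so $z_i-x_i$ and $z_k-x_k$ have the same sign.
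The same holds for $j$ and $k$.
The three differences sum to zero, so $z=x$, which proves \eqref{eq:close}.

\emph{Curves of regular points are equal or disjoint.}
Given any $b=(b_i,b_j)$, choose a third player $k$ and a number $c$ such that $(b_i,c)$ and $(b_j,c)$ are regular.
This excludes only countably many $c$.
As $x_k$ ranges over a neighborhood of $c$, the two premises of \eqref{eq:close} define a continuous increasing arc $(x_i,x_j)$ with $b$ in its relative interior.
The arc does not depend on $p$, and it lies in $\Gamma_p$ for every regular $p$ with $b\in\Gamma_p$.
So for regular $p,p'$, the closed set $\{t:\gamma_p(t)=\gamma_{p'}(t)\}$ is also open.
It is therefore empty or all of $\R$.

\emph{Conclusion.}
If $b$ were irregular, a horizontal segment in $O_b$ would contain two regular points $p\ne p'$.
Their curves share $b$, so they coincide and contain both $p$ and $p'$.
This is impossible for a strictly increasing curve.
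Thus all points are regular, and (a) follows because $p\in\Gamma_p$.
Part (b) is \eqref{eq:close} with $p=b=(a_i,a_j)$ and $c=a_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Sufficiency is Lemma~\ref{lem:construct}.
For necessity, we construct the scales by counting small units, as in difference measurement \citep{krantz1971} and in the construction of Haar measure.\footnote{\citet{young1988} similarly derives a utility scale for taxation rules, there from consistency and composition axioms.}

\emph{Matching intervals.}
Give each player a copy of the real line. All intervals are compact and nondegenerate.
For intervals $I=[p_i,q_i]$ and $J=[p_j,q_j]$ of different players, write $I\sim J$ if $p\to q$.
By Lemma~\ref{lem:curves}(a), the curve from $p$ to $q$ is then the graph of an increasing homeomorphism $h\colon I\to J$, and $I'\sim h(I')$ for every subinterval $I'$.
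By Lemma~\ref{lem:curves}(b), $\sim$ is transitive on intervals of three different players.

\emph{Units.}
For large $m$, let $U_3=[0,1/m]$ be an interval of player $3$.
Following the curves through the origin gives intervals $U_1\sim U_3$ and $U_2\sim U_3$ of players $1$ and $2$, with left endpoint $0$ and with lengths tending to $0$ as $m\to\infty$.
Also $U_1\sim U_2$.
Call an interval $I$ of player $i$ a \emph{unit} if $I\sim U_k$ for some $k\in\{1,2,3\}\setminus i$, and hence for all such $k$.
If $I\sim J$ and $I$ is a unit, then so is $J$: choose $k\in\{1,2,3\}$ different from both owners.

Let $\nu_m(I)$ be the largest number of units with disjoint interiors inside $I$.
This number is finite.
Otherwise $I$ contains arbitrarily short units, and closedness of $\to$ gives $(a,0)\to(a,\max U_k)$ for some $a\in I$, contrary to Lemma~\ref{lem:curves}(a).
The counts have four properties.
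\begin{enumerate}
\item[(i)] If $I\sim J$, then $\nu_m(I)=\nu_m(J)$, since $h$ and $h^{-1}$ map units to units.
\item[(ii)] If $I$ is cut into $I'$ and $I''$, then $0\le\nu_m(I)-\nu_m(I')-\nu_m(I'')\le1$.
\item[(iii)] $\nu_m(I)\to\infty$. Indeed, following the curve through $(\min I,0)$ shows that $I$ contains a unit for all large $m$. The same applies to each piece of any finite subdivision of $I$.
\item[(iv)] $\nu_m(I)/\nu_m(J)$ is bounded for large $m$. Suppose first that the owners differ. For $a\in I$ and $b$ interior to $J$, the curve through $(a,b)$ maps a neighborhood of $a$ into $J$. By compactness, $I$ can be cut into some number $\ell$ of pieces, each matching a subinterval of $J$. Hence $\nu_m(I)\le\ell\,\nu_m(J)+\ell$, and (iii) gives the bound. If the owners coincide, pass through an interval of another player.
\end{enumerate}

\emph{Scales.}
Fix an interval $I_0$, and let $\mu(I)$ be the limit of $\nu_m(I)/\nu_m(I_0)$ along a fixed free ultrafilter.
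By (i)--(iv), $\mu$ is positive, finite, additive under cutting, and equal on matching intervals.
On the line of player $i$, let $u_i$ be the strictly increasing function with $u_i(0)=0$ and $u_i(x)-u_i(a)=\mu([a,x])$ for $a<x$.
Then
\begin{equation}\label{eq:level}
p\to q\quad\Longrightarrow\quad u_i(q_i)-u_i(p_i)=u_j(q_j)-u_j(p_j).
\end{equation}
The monotone function $u_j$ has a continuity point $b$.
Applying \eqref{eq:level} along the curve through $(a,b)$ shows that $u_i$ is continuous at any given $a$.
So each $u_i$ is a scale.
Applied to meetings, \eqref{eq:level} is \eqref{eq:bc}, and Lemma~\ref{lem:construct} gives $\varphi=\Sh^u$.

\emph{Uniqueness.}
Suppose $\Sh^u=\Sh^v$ and put $f_i=v_i\circ u_i^{-1}$.
Two-player coalitions show that $f_i(x+\varepsilon)-f_i(x)=f_j(\varepsilon)$ for $i\neq j$, whenever both sides are defined.
Taking $x=0$ shows that all $f_i$ agree near $0$, where they are therefore additive.
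By continuity, they equal $\kappa\varepsilon$ there for one $\kappa>0$.
The same equation then shows that each $f_i$ has slope $\kappa$ everywhere.
\end{proof}

\section{Further characterizations}\label{sec:further}

\subsection{Scalable rules need not be weighted Shapley values}

Utility design often requires a rule to be \emph{scalable}: $\varphi(\lambda W,S)=\lambda\varphi(W,S)$ for $\lambda>0$.
This leaves a finite-dimensional family, which is still larger than that of the weighted Shapley values.

\begin{corollary}\label{cor:power}
A rule is scalable and satisfies \ax{BB}, \ax{M}, and \ax{ST} if and only if it is $\Sh^u$ with
\[
u_i(x)=\alpha_ix^\rho\ \ (x\ge0),\qquad u_i(x)=-\beta_i|x|^\rho\ \ (x<0),
\]
for some $\rho,\alpha_i,\beta_i>0$.
\end{corollary}

\begin{proof}
Scalability of $\Sh^u$ means that the scales $u_i(\lambda\,\cdot)$ define the same rule as $u$.
By Theorem~\ref{thm:main}, this is equivalent to $u_i(\lambda x)=\kappa(\lambda)u_i(x)$ for all $i$ and $x$.
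Such a $\kappa$ is multiplicative and strictly increasing, so $\kappa(\lambda)=\lambda^\rho$.
\end{proof}

\subsection{Symmetry and continuity can replace monotonicity}

We now drop \ax{M} and consider the following axioms instead.

\begin{axs}
Renaming the players renames their shares accordingly.
\end{axs}

\begin{axc}
$\varphi_i(W,ij)$ is continuous in $W$.
\end{axc}

\begin{axcov}
For $a\in\R^N$, adding $\sum_{i\in S}a_i$ to $W(S)$ for every $S$ adds $a_i$ to every share of player $i$.
\end{axcov}

Under \ax{COV}, the curves of a pair are translates of $\delta=\gamma_0$:
\begin{equation}\label{eq:delta}
\gamma_p(t)=p+\delta\bigl(t-\sigma(p)\bigr).
\end{equation}

\begin{lemma}\label{lem:reverse}
Assume \ax{BB}, \ax{ST}, and either \ax{C} or \eqref{eq:delta}.
Then all points are regular, $\to$ is symmetric, and both coordinates of each $\gamma_p$ are nondecreasing, hence $1$-Lipschitz.
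\end{lemma}

\begin{proof}
Let $p\to q$.
Under either hypothesis, $\gamma_{p'}(t)$ converges to $\gamma_q(t)$ as $p'$ tends to $q$ with $\sigma(p')=\sigma(q)$.
Approaching from both sides in Lemma~\ref{lem:test}(a) gives $p\in\Gamma_q$.
So $q\to p$, and the same argument gives $q\in\Gamma_p$.

Suppose $\Gamma_b$ contained points $q\prec\tilde q$.
By Lemma~\ref{lem:test}(c) and the symmetry of $\to$, it would contain the open rectangle between them.
But it has only one point with each sum.
\end{proof}

\begin{theorem}\label{thm:sym}
A rule satisfies \ax{BB}, \ax{S}, \ax{C}, and \ax{ST} if and only if it is $\Sh^u$ with $u_1=\dots=u_n$.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma~\ref{lem:construct}.
For necessity, Lemma~\ref{lem:reverse} applies.
By \ax{S}, all pairs of players have the same curves, and $\Gamma_{(a,a)}$ is the diagonal.

\emph{The curves partition the plane.}
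Let $b\in\Gamma_p$ and $x\in\Gamma_b$.
Apply Lemma~\ref{lem:triangle} with $c=b_i$ and $t=2x_i+x_j$.
Its second relation gives $z_k=z_i$, and its third then gives $(z_i,z_j)\in\Gamma_b$.
Since $\Gamma_b$ is nondecreasing and $2z_i+z_j=2x_i+x_j$, we get $(z_i,z_j)=x$.
The first relation gives $x\in\Gamma_p$.
Thus $\Gamma_b\subseteq\Gamma_p$, and equality holds because each has one point with each sum.

\emph{The curves are strictly increasing.}
Otherwise, by \ax{S}, there are $a<a'$ for which the closed set $Y=\{y:(a,y)\to(a',y)\}$ is nonempty.
It does not contain $a$.
Let $J$ be a component of $\R\setminus Y$, and let $y_0\in Y$ be an endpoint of $J$.

For $y\in J$, Lemma~\ref{lem:triangle} with $p=b=(a,y_0)$ and $c=y$ gives a point $z$ with sum $a'+y_0+y$ whose three projections lie on the curves of the projections of $(a,y_0,y)$.
No two coordinates of $z-(a,y_0,y)$ have opposite signs, so all are nonnegative.
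If $z_i=a'$, then $z_k=y$ and $y\in Y$, which is false.
So $z_i<a'$.
Since $(z_i,z_j)$ and $(a',y_0)$ lie on one nondecreasing curve, $z_j=y_0$, and hence $z_k>y$.
Thus $(y,y_0)\to(y',y_0)$ for some $y'>y$.
Exchanging $a$ and $a'$ gives the same for some $y'<y$.

The curve through $(y,y_0)$ is therefore horizontal near that point, for each $y\in J$.
By connectedness, $J\times\{y_0\}$ lies in a single curve.
That curve is closed, so it contains $(y_0,y_0)$ and is the diagonal, a contradiction.

Since all points are regular, \ax{M} follows, and Theorem~\ref{thm:main} applies.
The scales agree because $(0,0)\to(x,x)$ for all $x$.
\end{proof}

\subsection{Covariant rules: classes of two players are exceptional}

An \emph{odd split} is a rule for two players $i,j$ that gives $l\in ij$ the joint share $W(l)+\delta_l(t)$, where $t=W(ij)-W(i)-W(j)$ and $\delta_i,\delta_j$ are odd nondecreasing functions with $\delta_i(t)+\delta_j(t)=t$.

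\begin{theorem}\label{thm:cov}
A rule satisfies \ax{BB}, \ax{COV}, and \ax{ST} if and only if it is a layered rule in which each class uses a weighted Shapley value or, if it has two members, an odd split.
A rule that is additive in $W$ satisfies \ax{BB} and \ax{ST} if and only if it is a generalized weighted Shapley value.
\end{theorem}

\begin{proof}
\emph{Sufficiency.}
Only \ax{ST} needs an argument.
Payoffs in a class do not depend on later classes, so we can choose equilibria class by class.
By Lemma~\ref{lem:construct}, it remains to treat two players under an odd split.
At resource $r$, let them receive $a_r,b_r$ when alone and $a_r+h_r,\ b_r+k_r$ when together, where $(h_r,k_r)=\delta(t_r)$.
Suppose there is no equilibrium.
Let $r$ and $r'$ be the best stand-alone choices of players $1$ and $2$.

If $r\ne r'$, one player, say $1$, gains by joining the other.
Then $h_{r'}>0$, so $k_{r'}\ge0$, and $(r',r')$ is an equilibrium.
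Hence $r=r'$.
Some player, say $1$, gains by leaving $(r,r)$ for the best alternative $s$.
Since neither $(s,r)$ nor $(s,s)$ is an equilibrium,
\[
a_s>a_r+h_r,\qquad b_s+k_s>b_r,\qquad a_r>a_s+h_s.
\]
Thus $h_r+h_s<0$.
Oddness and monotonicity give $k_r+k_s\le0$, so $b_s>b_r+k_r$.
Player $2$ therefore also gains by leaving $(r,r)$, for the best alternative $s'$.
In the same way, $a_{s'}+h_{s'}>a_r$ and $b_r>b_{s'}+k_{s'}$.
Then
\[
h_{s'}>a_r-a_{s'}\ge a_r-a_s>h_s,\qquad k_s>b_r-b_s\ge b_r-b_{s'}>k_{s'},
\]
which contradicts the monotonicity of $\delta$.

\emph{Necessity.}
By \eqref{eq:delta} and Lemma~\ref{lem:reverse}, the function $\delta^{ij}$ of each pair is odd, nondecreasing, and Lipschitz, and every meeting satisfies $q-p=\delta^{ij}(\sigma(q-p))$.
Call the values of its derivative \emph{slopes}.

Fix $i,j,k$ and slopes $\tau^{ij},\tau^{ik},\tau^{jk}$, attained at $t_{ij},t_{ik},t_{jk}$.
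Let $W$ have zero stand-alone values, these pair values, and $W(ijk)=t_{ij}+t_{ik}+t_{jk}+\varepsilon$.
Put $z_i=\varphi_i(W,ijk)-\varphi_i(W,ij)-\varphi_i(W,ik)$, and likewise for $j$ and $k$.
These numbers sum to $\varepsilon$, and the meeting of $i$ and $j$ in the presence of $k$ gives
\[
(z_i,z_j)=\delta^{ij}(t_{ij}+z_i+z_j)-\delta^{ij}(t_{ij}).
\]
The other pairs are analogous, so $z\ge0$ when $\varepsilon>0$.
A limit point $\zeta$ of $z/\varepsilon$ as $\varepsilon\downarrow0$ is a probability vector with
\begin{equation}\label{eq:slopes}
(\zeta_i,\zeta_j)=(\zeta_i+\zeta_j)\,\tau^{ij},\quad\text{and likewise for $ik$ and $jk$.}
\end{equation}

Write $i\unrhd j$ if $\delta^{ij}_i$ is not identically zero, and let $i\unrhd i$.
This relation is complete.
It is also transitive: if $i\unrhd j\unrhd k$ but not $i\unrhd k$, then slopes with $\tau^{ij}_i>0$ and $\tau^{jk}_j>0$ force $\zeta_i=\zeta_j=\zeta_k=0$ in turn.
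Order its indifference classes from lowest to highest.

Let $i,j,k$ belong to one class, and fix slopes with $\tau^{ik}_k>0$ and $\tau^{jk}_j>0$.
By \eqref{eq:slopes}, they determine $\zeta$ and force $\zeta_j>0$, so they determine $\tau^{ij}$.
Hence $\delta^{ij}$ has only one slope.
It is linear, and both of its coefficients are positive.
In a class of at least three players, \eqref{eq:slopes} now shows that the ratios $\tau^{ij}_i/\tau^{ij}_j$ multiply to $1$ around each triangle.
They are therefore of the form $\lambda_i/\lambda_j$.

These data define a layered rule $\psi$ of the stated kind, whose meetings lie on the same curves as those of $\varphi$.
If $\varphi$ and $\psi$ agree on proper subsets of $S$, then no two differences $\varphi_i(W,S)-\psi_i(W,S)$ have opposite signs.
By \ax{BB} and induction, $\varphi=\psi$.

\emph{Additive rules.}
We used \ax{COV} only through \eqref{eq:delta}.
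For an additive rule, \eqref{eq:delta} follows from $W^{p,t}=W^{p,\sigma(p)}+W^{0,t-\sigma(p)}$ and Lemma~\ref{lem:test}(b).
Each $\delta^{ij}$ is then additive and monotone, hence linear.
\end{proof}

Theorem~\ref{thm:main} needs both \ax{M} and the third player, as the next example shows.

\begin{example}
Let players $1$ and $2$ form the first class and use the odd split $\delta(t)=(h,h^3)$, where $h+h^3=t$.
Take three resources with $h=(3,-2,-2)$ and stand-alone values $a=(0,\tfrac{13}{4},\tfrac32)$ and $b=(0,9,18)$.
With indices modulo $3$, we have $a_{r+1}>a_r+h_r$ and $b_{r+1}+h_{r+1}^3>b_r$.
So player $1$ always gains by moving on from a shared resource, and player $2$ always gains by following.
This improvement cycle excludes an ordinal potential, although the rule is stable by Theorem~\ref{thm:cov}.
With only these two players, the rule also satisfies \ax{M}.
\end{example}

\section{Connection to multi-selection games}\label{sec:multi}

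Theorems~\ref{thm:gmw} and~\ref{thm:main} concern two extreme kinds of action sets.
We now treat the classes in between.
A \emph{set system} is a nonempty family $\cA$ of subsets of a finite set $E$.
Let $\cK$ be a collection of set systems that includes $\{\{r\}\}$ and $\{\{r\},\{s\}\}$.
A rule is \emph{$\cK$-stable} if an equilibrium exists whenever each action set is a relabeled copy of a member of $\cK$.

\subsection{Six families of rules}

For $c\in\R^E$, the \emph{maximizers} of $c$ are the sets $A\in\cA$ that maximize $c(A)=\sum_{r\in A}c_r$.
For distinct $A,B\in\cA$, let $C_{AB}$ be the set of $c$ whose maximizers are exactly $A$ and $B$.
It is a convex cone, relatively open in the hyperplane $c(A)=c(B)$.
Call $A$ and $B$ \emph{adjacent} if $C_{AB}\ne\emptyset$, that is, if they span an edge of the polytope of $\cA$.

A scale $v$ is \emph{admissible} for $\cA$ if the following hold for all adjacent $A,B$, with $D=A\triangle B$.
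\begin{enumerate}
\item[(A1)] If $|D|=2$ and one of $A,B$ contains the other, then $v$ is odd.
\item[(A2)] If $|D|\ge3$ and $c\in C_{AB}$ has no zero coordinate in $D$, then $v$ is linear on the union of those half-lines $\R_+,\R_-$ that contain some $c_r$ with $r\in D$.
\end{enumerate}
Each condition requires $v$ to be odd, or linear on $\R_+$, on $\R_-$, or on $\R$.
Their conjunctions leave the six possibilities in Table~\ref{tab:six}.
Bases of a matroid impose no condition, because adjacent bases differ by exchanging one element \citep{gelfand1987}.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
Admissible scales & Example of further members of $\cK$\\
\midrule
all & bases of matroids\\
odd & $\{\emptyset,\{r,s\}\}$\\
linear on $\R_+$ & $\{\emptyset,\{r\},\{s\},\{t\},\{r,s\}\}$\\
linear on $\R_-$ & the complements of these five sets in $\{r,s,t\}$\\
linear on each half-line & both of the two preceding systems\\
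linear & $\{\{t\},\{r,s\}\}$\\
\bottomrule
\end{tabular}
\caption{The six families. The last one gives the weighted Shapley values.}
\label{tab:six}
\end{table}

\begin{theorem}\label{thm:six}
A rule satisfies \ax{BB} and \ax{M} and is $\cK$-stable if and only if it is $\Sh^u$ with every $u_i$ admissible for every member of $\cK$.
\end{theorem}

\begin{proof}
Write $v\circ c=(v(c_r))_{r\in E}$.
For adjacent $A,B$, put $d=\mathbf 1_A-\mathbf 1_B$ and $F(c)=\sum_rd_rv(c_r)$.

\emph{Step 1: $v$ is admissible if and only if $F=0$ on each $C_{AB}$.}
If $|D|=1$, or if $B$ arises from $A$ by exchanging one element, then $F=0$ for every scale.
In case (A1), $F=0$ reads $v(x)+v(-x)=0$ on at least a half-line, which is oddness.
If $|D|\ge3$, then (A2) gives $F=0$ on a dense subset of $C_{AB}$, hence on its closure.

Conversely, let $F=0$ on $C_{AB}$ and take $c$ as in (A2).
Put $g_r(x)=d_r[v(c_r+d_rx)-v(c_r)]$.
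For distinct $r,s,t\in D$ and small $x,y$,
\[
g_r(x)+g_s(y)+g_t(-x-y)=0.
\]
So the $g_r$ agree near $0$ and are additive there.
Being continuous, they are linear with a common slope.
The same applies to $\lambda c$ for every $\lambda>0$, so $v$ is locally affine on each open half-line containing some $c_r$.
Together with $v(0)=0$ and the common slope, this gives (A2).

\emph{Step 2: if $v$ is admissible, every maximizer of $v\circ c$ is a maximizer of $c$.}
For $0\le\lambda<1$, the scale $v^\lambda=(1-\lambda)\,\mathrm{id}+\lambda v$ is a bijection, and both it and its inverse are admissible.
Suppose first that $c$ has a unique maximizer $A$.
Then $A$ is the unique maximizer of $v^\lambda\circ c$ for all $\lambda<1$.
Otherwise, at the first failure, $v^\lambda\circ c$ lies on the boundary of the normal cone of $A$, hence in the closure of some $C_{AB}$.
Step~1 for $(v^\lambda)^{-1}$ would then give $c(A)=c(B)$.
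Letting $\lambda\to1$ shows that $A$ maximizes $v\circ c$.

Now let $c$ be arbitrary and let $A$ maximize $v\circ c$.
The map $c'\mapsto v\circ c'$ is a homeomorphism onto an open set.
Hence the vectors $c'$ for which $A$ is the unique maximizer of $v\circ c'$ form an open set whose closure contains $c$.
A dense subset of these $c'$ have a unique maximizer themselves, and it is $A$ by the first case.
So $A$ maximizes $c$.

\emph{Step 3: sufficiency.}
At a maximizer of $\Phi$ in \eqref{eq:phi}, each $A_i$ maximizes $u_i\circ c$.
By Step~2, it is a best reply.

\emph{Step 4: necessity.}
The games in Lemma~\ref{lem:test} use only the two set systems that $\cK$ is assumed to contain, so the rule is some $\Sh^u$.
Fix $i\ne j$, $v=u_i$, $\cA\in\cK$, and adjacent $A,B\in\cA$.
Suppose that $c,c'\in C_{AB}$ are close to each other, differ only in two coordinates $r,s\in D$, and have $F(c)<F(c')$.
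Perturb $c_r$ and $c'_r$ slightly so that $A$ is the unique maximizer of $c$ and $B$ that of $c'$, keeping $F(c)<F(c')$.

Give $i$ the action set $\cA$, let $j$ choose between $r$ and $s$, and confine all other players to an additional resource.
Put $\eta_r=v(c_r)-v(c'_r)$ and $\eta_s=v(c'_s)-v(c_s)$, and prescribe the following shares.
\[
\begin{array}{c|cccc}
 & i\text{ alone} & i\text{ with }j & j\text{ alone} & j\text{ with }i\\\hline
r & c'_r & c_r & u_j^{-1}(\beta) & u_j^{-1}(\beta+\eta_r)\\
s & c_s & c'_s & 0 & u_j^{-1}(\eta_s)
\end{array}
\]
These are defined when $\beta,\eta_r,\eta_s$ are small.
They satisfy \eqref{eq:bc}, so they are the shares of $\Sh^u$ for suitable $W_r$ and $W_s$.
At every other $e\in E$, let $W_e(i)=c_e$.

Player $i$'s unique best reply is $A$ against $r$ and $B$ against $s$.
Against an action $X$, player $j$'s preference for $r$ over $s$ has the sign of $\beta+\eta_r\mathbf 1_X(r)-\eta_s\mathbf 1_X(s)$.
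Its value at $A$ minus its value at $B$ is $d_r\eta_r-d_s\eta_s=F(c)-F(c')<0$.
So a small $\beta$ makes $j$ strictly prefer $s$ against $A$ and $r$ against $B$, and there is no equilibrium.

Hence $F$ is unchanged by small moves within $C_{AB}$ in two coordinates of $D$.
It does not depend on coordinates outside $D$.
These directions span the hyperplane, so $F$ is constant on the convex cone $C_{AB}$.
Scaling $c$ towards $0$ gives $F=0$, and Step~1 completes the proof.
\end{proof}

\subsection{The weighted Shapley values take over exactly beyond matroids}

In network design and routing, no action contains another, so the action sets are antichains.
Only two of the six families then remain.\footnote{Matroids also form the boundary of equilibrium existence in weighted and player-specific congestion games \citep{ackermann2009}.}

\begin{corollary}\label{cor:matroid}
Let all members of $\cK$ be antichains, and consider rules satisfying \ax{BB} and \ax{M}.
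If every member is the family of bases of a matroid, the $\cK$-stable rules are all rescaled Shapley values.
Otherwise they are exactly the weighted Shapley values.
\end{corollary}

\begin{proof}
It remains to show that an antichain $\cA$ with a nonlinear admissible scale is the family of bases of a matroid.
Condition (A1) is vacuous for $\cA$, and (A2) never involves both half-lines at once.
So for every $\kappa>0$, the scale $v$ with slope $\kappa$ on $\R_+$ and slope $1$ on $\R_-$ is admissible, as is its inverse.
By Step~2 above, $c$ and $v\circ c$ have the same maximizers.

Let $X\subseteq Y$, where $X$ is contained in some member of $\cA$ and $Y$ contains some member.
Let $c$ be $1$ on $X$, $-1$ outside $Y$, and $0$ elsewhere.
Its maximizers contain $X$, as large $\kappa$ shows, and are contained in $Y$, as small $\kappa$ shows.
Thus some member of $\cA$ lies between $X$ and $Y$.

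For $A,B\in\cA$ and $e\in A\setminus B$, this gives a member between $A\setminus e$ and $(A\cup B)\setminus e$.
Since $\cA$ is an antichain, that member contains some $f\in B\setminus A$.
There is then a member between $(A\setminus e)\cup f$ and $A\cup f$, and it cannot be $A\cup f$.
This is the basis exchange axiom.
\end{proof}

\section{Concluding remarks}

For strictly monotone, budget-balanced rules, guaranteeing an equilibrium in single-selection games is equivalent to balanced contributions in suitable units.
Richer action sets restrict these units, because players add shares across resources.
Among antichains, a single non-matroid already forces the units to be linear.

Our theorems concern rules that apply to all welfare functions, and the necessity proofs use both positive and negative interactions between players.
They do not give a characterization for each fixed collection of welfare functions, as \citet{gmw2014} do for unrestricted action sets.
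Such collections can admit further stable rules under single selection, as the congestion games of \citet{milchtaich1996} illustrate.
The case of monotone submodular welfare remains open, as does the classification of rules that meet none of the side conditions in Theorems~\ref{thm:main}, \ref{thm:sym}, and~\ref{thm:cov}.

\appendix
\section{Notation}

\begin{center}
\begin{tabular}{ll}
\toprule
Symbol & Meaning\\
\midrule
$W$, $\varphi_i(W,S)$ & welfare function; share of $i$ in coalition $S$\\
$u_i$, $\Sh^u$ & scale of player $i$; rescaled Shapley value\\
$P$, $\Phi$ & potential of a welfare function; potential of a game\\
$\sigma(p)$, $p\prec q$ & $p_i+p_j$; \ $p_i<q_i$ and $p_j>q_j$\\
$p\to q$ & $(p,q)$ is a limit of meetings\\
$\gamma_p$, $\Gamma_p$ & pair shares at stand-alone values $p$; their curve\\
$I\sim J$, $\nu_m(I)$ & matching intervals; number of units in $I$\\
$C_{AB}$ & vectors whose maximizers are exactly $A$ and $B$\\
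\bottomrule
\end{tabular}
\end{center}

\end{document}
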